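\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\VV{{\mathcal V}}
\def\ZZ{{\mathcal Z}}
\def\OO{{\mathcal O}}
\def\HH{{\mathcal H}}
\def\RR{{\mathcal R}}
\def\pp{{\mathfrak p}}
\def\la{\lambda}
\def\al{\alpha}
\def\om{\omega}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Newt{Newt}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\Fract{Fract}

\begin{document}
\title[Fixed rings of the $q$-division ring]{Finite groups of automorphisms and fixed rings of the $q$-division ring}
\author{Claude}
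\date{Autonomous unpublished manuscript}
\keywords{Quantum tori, division rings, noncommutative Noether problem, Newton polygons, anticanonical surfaces}
\subjclass[2020]{Primary 16K40; Secondary 16W22, 16S38, 14E07}

\begin{abstract}
Let $D_q$ be the division ring of fractions of the quantum plane over an algebraically closed field of characteristic zero, with $q$ not a root of unity. We study its finite groups of automorphisms by combining valuations on quantum tori with the geometry of rational surfaces. First, the subgroups of prime order are classified: each is conjugate to a group of rescalings, to a monomial group of order $2$ or $3$, or to the group generated by the pentagon map. Second, the fixed ring of every finite group of automorphisms is shown to be isomorphic to $D_{q^e}$ for an explicit $e$. This solves the noncommutative Noether problem for $D_q$, a test case for Artin's conjecture on noncommutative surfaces.
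\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the invariant theory of the \emph{$q$-division ring} $D_q=k_q(x,y)$, where $xy=qyx$. Artin \cite{Art} conjectured a list of all function fields of noncommutative surfaces, and $D_q$ is one of its basic members. If the list is complete, it must be closed under taking fixed rings of finite groups. For $D_q$ this leads to a noncommutative form of Noether's problem, posed by Fryer \cite[\S1.1]{Fr2}: is the fixed ring $D_q^G$ of every finite group of automorphisms isomorphic to some $D_{q'}$?

Alev and Dumas \cite[Proposition 3.4]{AD} answered this for groups that preserve the quantum plane. The involution $(x,y)\mapsto(x^{-1},y^{-1})$ was treated by Stafford and Van den Bergh \cite[\S13.6]{SV}. Fryer \cite{Fr} settled all finite monomial groups and one further involution. Each of these results starts from explicit formulas for the group, and the finite subgroups of $\Aut(D_q)$ were not known.

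We solve the problem in full, in two steps. Theorem \ref{tprime} classifies the subgroups of prime order of $\Aut(D_q)$ up to conjugacy. Besides rescalings and monomial groups there is exactly one class, of order $5$. Theorem \ref{tfixed} then states that
$$
D_q^G\cong D_{q^e}
$$
for every finite subgroup $G$ of $\Aut(D_q)$, where $e$ is the number of elements of $G$ that fix all discrete valuations of $D_q$.

Goodearl and Yakimov \cite{GY} control an automorphism of a quantum nilpotent algebra by viewing it in many quantum tori at once and applying the rigidity theorem of \cite{Ya} in each. Like them, we work with many tori, namely the family of all quantum tori whose division ring of fractions is $D_q$. Here every discrete valuation is monomial in every one of these tori, so that $D_q$ has an intrinsic boundary. We record the behavior of elements of $D_q$ along this boundary in a hyperbolic lattice on which $\Aut(D_q)$ acts, and run the equivariant minimal model program in that lattice. The possible outcomes include some that cannot occur for symplectic automorphisms of commutative surfaces. They are excluded by means of a period map.

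Several other ideas are borrowed. The study of $\Aut(D_q)$ through Laurent series is due to Alev--Dumas \cite{AD2} and Artamonov--Cohn \cite{AC}. The auxiliary descent in \S\ref{sdescent} is modeled on the Noether--Fano method, on Blanc's work on symplectic Cremona maps \cite{Bl}, and on Katz's algorithm \cite{Ka}. Toric models and periods come from the theory of Looijenga pairs \cite{GHK}. The dictionary between singularities of difference equations and blowups of noncommutative surfaces is due to Rains \cite{Ra}, and the pairs of lattices in Lemma \ref{lmut} appear in work of Herrad\'on Cueto \cite{He}. We prove what is needed on the noncommutative side directly. Our method does not decide whether every noncommutative division subalgebra of $D_q$ is some $D_{q'}$.

Throughout, $k$ is algebraically closed of characteristic zero, $q\in k^*$ is not a root of unity, a square root $q^{1/2}$ is fixed, and $D:=D_q$. Automorphisms are $k$-linear, and $\Ad(d)$ is the map $a\mapsto dad^{-1}$. For a polygon $P$, $\Vol(P)$ is twice its area.

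\section{Charts and Newton polygons}

In this section we construct the boundary of $D$ and attach a numerical class to each nonscalar element of $D$.

\subsection{The boundary}
A \emph{chart} is a pair $(x,y)$ of generators of the division algebra $D$ with $xy=qyx$. It spans a quantum torus $A$ with basis $X^\la:=q^{-\la_1\la_2/2}x^{\la_1}y^{\la_2}$, $\la\in\Z^2$. For a primitive $n\in\Z^2$, the rule $\deg_nX^\la=\langle n,\la\rangle$ defines a degree function on $A$ and on $D$. Set $z_n:=X^{(n_2,-n_1)}$, so that $z_nX^\la=q^{\langle n,\la\rangle}X^\la z_n$.

Let $\VV$ be the set of surjections $\nu:D^*\to\Z$ such that $-\nu$ is a valuation trivial on $k$.

\begin{lemma}\label{lrigid}
In every chart, $n\mapsto\deg_n$ is a bijection from the primitive vectors onto $\VV$.
\end{lemma}

\begin{proof}
For $\nu\in\VV$, the leading forms of $x$ and $y$ define a homomorphism $A\to\gr_\nu D$. It is injective because $A$ is simple. So leading forms of monomials never cancel, and $\nu=\deg_n$ for $n=(\nu(x),\nu(y))$.
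\end{proof}

We use $n$ and $\nu$ interchangeably as indices. We have $\gr_\nu D=k(z_\nu)[s^{\pm1}]$, where $s$ has degree $1$, and the relation $z_\nu s=qsz_\nu$ determines $z_\nu$ up to a scalar. Hence the places of $k(z_\nu)$ other than $0$ and $\infty$ form a $k^*$-torsor $\partial_\nu$ which does not depend on the chart. The group $\Aut(D)$ acts on
$$
\partial:=\bigsqcup_{\nu\in\VV}\partial_\nu\qquad\text{and}\qquad{\mathcal P}:=\partial/q^\Z ,
$$
and inner automorphisms act trivially on $\mathcal P$.

The \emph{elementary changes} of a chart are of three kinds: \emph{monomial changes} (the action of $SL_2(\Z)$ and rescalings), \emph{mutations} $(x,y)\mapsto(x,(x-c)y)$ with $c\in k^*$, and conjugations. The inverse of a mutation is, up to monomial changes, a mutation of $(x^{-1},y^{-1})$.

\subsection{Modules of finite length}
Fix a chart and a field $F\supseteq k$. The ring $A_F:=A\otimes F$ is a simple hereditary noetherian domain of Krull dimension one with $K_0(A_F)=\Z$, see \cite{MP} and \cite[Ch.~12]{MR}. Its finitely generated torsion modules are the modules of finite length. By the localization sequence in $K$-theory, their Grothendieck group is generated by the modules $A_F/A_Fa$, $a\ne0$.

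Let $T$ have finite length. Filter it by $T_j:=A_{\deg_n\le j}W$, where $W$ is a finite dimensional generating $F$-subspace. Then $T_j/T_{j-1}$ has a finite dimension $\ell_n(T)$, and the eigenvalues of $z_n$ on it are multiplied by $q$ when $j$ increases by one. Any two such filtrations are commensurable, and $(A_F)_{\deg_n\le0}$ is noetherian. It follows that $\ell_n(T)$ and the eigenvalues modulo $q^\Z$ are independent of $W$ and additive in exact sequences.

For $T=A_F/A_Fa$, these invariants are the lattice length of the edge of the Newton polygon $\Newt(a)$ with outer normal $n$, and the roots of the edge polynomial. By additivity, the $\ell_n(T)$ are always the edge lengths of a lattice polygon $P(T)$, possibly degenerate, defined up to translation.

Let $\widehat T=\varprojlim T/T_j=\widehat A_F\otimes_{A_F}T$ be the completion at $n$, and let $\pp\in\mathcal P$ be the orbit of the point $z_n=c\in k^*$. The generalized $c$-eigenspace of $z_n$ on $\widehat T$ equals that on $T/T_j$ for $j\ll0$. Denote by $m_{\pp,i}(T)$ the number of its Jordan blocks of size at least $i$. Denote by $d_n(T)$ the number of eigenvalues on $T_0/T_{-1}$ which are not in $k$. Then
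\begin{equation}\label{ell}
\ell_n=d_n+\sum_{\pp\subset\partial_n}\sum_{i\ge1}m_{\pp,i}.
\end{equation}

A \emph{class} is a finitely supported family of integers $H=(d_n;m_{\pp,i})$ for which the numbers \eqref{ell} satisfy $\sum\ell_nn=0$. These numbers define a virtual polygon $P$. The classes form a lattice $\ZZ$ with the quadratic form
$$
H^2:=\Vol(P)-\sum m_{\pp,i}^2 .
$$
Call $H$ \emph{admissible} if all $d_n\ge0$ and $m_{\pp,1}\ge m_{\pp,2}\ge\cdots$ for all $\pp$. Each $T$ has an admissible class $[T]$. We write $E_{\pp,i}$ for the class with $P=0$ whose only nonzero multiplicity is $m_{\pp,i}=-1$.

\begin{lemma}\label{lfinite}
Let $R\supseteq F$ be a right noetherian $k$-algebra. Let $T=AdR$ be an $(A,R)$-bimodule in which $d$ is killed by a nonzero $a\in A_F$, and set $T^n_j:=A_{\deg_n\le j}dR$. Let $\Pi$ be a lattice polygon, with $0$ in its interior, whose set $\Sigma$ of outer normals contains those of $\Newt(a)$. For $h\in\Z^\Sigma$ set
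$$
\Pi(h):=\{\la\mid\langle n,\la\rangle\le h_n,\ \forall n\in\Sigma\},\qquad L(h):=\sum_{\la\in\Pi(h)\cap\Z^2}X^\la dR,
$$
and write $\Pi=\Pi(h^0)$. Then for $h=jh^0$ with $j\gg0$,
$$
T/L(h)\cong\bigoplus_{n\in\Sigma}T/T^n_{h_n}.
$$
\end{lemma}

\begin{proof}
Let $jh^0\le h\le(j+1)h^0$ with $j\gg0$, and let $h'$ be obtained by lowering $h_n$ by one. We show that $L(h)/L(h')\to T^n_{h_n}/T^n_{h_n-1}$ is bijective. The lemma follows by raising the coordinates of $h$ one at a time.

Let $\ell\ge0$ be the length of the face of $\Newt(a)$ with normal $n$. If a translate of $\Newt(a)$ has this face on the corresponding edge of $\Pi(h)$, then it lies in $\Pi(h)$. So the relations $X^\la ad=0$ show that both quotients are spanned by $X^\mu W$, where $W=\sum_{0\le i<\ell}z_n^idR$ and $\mu$ is a lattice point of the edge nearest to its middle.

The $R$-module $W\cap T^n_{-1}$ is finitely generated. It therefore lies in $\sum X^\la dR$, where $\la$ runs over a fixed finite set with $\langle n,\la\rangle<0$. The translate of this set by $\mu$ lies in $\Pi(h')$ for large $j$, which proves injectivity.
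\end{proof}

\begin{lemma}\label{leuler}
If $T,T'$ are nonzero modules of finite length, then $P(T')$ is not a point, and
$$
\dim\Ext^1(T,T')-\dim\Hom(T,T')=\sum_n\ell_n(T')\max_{\la\in P(T)}\langle n,\la\rangle .
$$
The right side equals $\Vol(P)$ when $P(T)=P(T')=P$.
\end{lemma}

\begin{proof}
We may assume that $T'$ is simple, and apply Lemma \ref{lfinite} with $R=F$. If $P(T')$ were a point, $T'$ would be finite dimensional, which is impossible.

Let $b\in A_F$ with $0\in\Newt(b)$. Its leading form at $n$ is a monomial times a polynomial in $z_n$, and this polynomial is invertible on $T'_j/T'_{j-1}$ for $j\gg0$. Thus $b$ maps $T'/T'_{h_n}$ bijectively onto $T'/T'_{h_n+\deg_nb}$. By the snake lemma, the cokernel and the kernel of $b$ on $T'$ have finite dimensions with difference $\sum\ell_n(T')\deg_nb$. This is the formula for $T=A_F/A_Fb$. Every simple module is a quotient of such a $T$, so all the $\Hom$ and $\Ext^1$ spaces are finite dimensional. The general case follows by additivity.
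\end{proof}

\subsection{The class of an element}
Let $u\in D\setminus k$ and $K:=k(u)$. Regard $D$ as a left $A_K$-module, with $t:=1\otimes u$ acting by right multiplication. It is a torsion module, since $dud^{-1}=a^{-1}b$ gives $(at-b)d=0$. Any two nonzero left $A$-submodules of $D$ intersect. Hence $D$ has a unique simple $A_K$-submodule $S_u$, and we set $[u]:=[S_u]$. Conjugate elements have the same class. The polygon of $[x]$ is a horizontal unit segment, and $H\cdot[x]$ is the height of the polygon of $H$.

\begin{proposition}\label{pkey}
If $(u,v)$ is a chart, then $[u]^2\le0$. For each of the two $\nu\in\VV$ with $\nu(u)=0$, the element $z_\nu$ has an eigenvalue in $K\setminus k$ on $\gr_\nu S_u$. In particular, $d_\nu([u])>0$.
\end{proposition}

\begin{proof}
Write $S:=S_u=AdK$. If $\nu(u)=0$, the residue field of $\nu$ is $K$, and by Lemma \ref{lrigid} it is generated by $z_\nu$. Taking leading forms maps $S_0/S_{-1}$ onto a component of $\gr_\nu D$. This proves the second statement.

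Let $R:=K[v^{\pm1};\sigma]$, a principal ideal domain with $\Fract R=D$. The uniqueness of $S$ gives $Sv=S$, so $S$ is an $(A,R)$-bimodule. Lemma \ref{lfinite} gives a finitely generated, hence principal, submodule $L=eR$ with $S/L\cong\bigoplus_nX_n$, where $X_n:=S/A_{\deg_n\le h_n}dR$.

The $K[z_n]$-module $X_n$ is a quotient of $S/A_{\deg_n\le h_n}dK$. So its eigenvalues have bounded multiplicities and lie in finitely many sets $\{q^j\tau\mid j\ge0\}$. Right multiplication by $v$ shows that they are permuted by an extension of $\sigma$ to $\overline K$. Thus each eigenvalue $c$ satisfies $\sigma^i(c)=q^jc$ for some $i>0$ and $j\in\Z$. All of $q^{j\Z}c$ then consists of eigenvalues, so $j=0$. The fixed field of $\sigma^i$ in $K$ is $k$, and hence $c\in k$.

It follows that the generalized eigenspaces $X_n^c$ are $R$-submodules. A monomial of degree $-1$ maps $X_n^{qc}$ onto $X_n^c$, and far out in each orbit $\pp$ these maps are bijective. Let $X_\pp$ be such a stable eigenspace. Then $S/L$ is a sum of quotients of the finitely many modules $X_\pp$, and $X_\pp$ has at most $m_{\pp,i}(S)$ Jordan blocks of size $\ge i$.

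The functor $X\mapsto X^*:=\Hom_R(X,D/R)$ is exact and preserves finite dimensions over $K$. So $X_\pp^*$ and $X_\pp$ have the same Jordan type, and $X_\pp^*\otimes_{k[z_n]}X_\pp$ has rank at most $\sum_im_{\pp,i}^2$ over $K\otimes_kK$. The images of these $R$-bimodules in $D/R$ have a sum containing $e^{-1}S/R\cong S/L$. Since $R$ itself is torsion over $K\otimes_kK$,
\begin{equation}\label{rank}
\operatorname{rank}_{K\otimes K}Re^{-1}S\le\sum m_{\pp,i}^2 .
\end{equation}

Now consider the simple right module $S^\vee:=\Ext^1_{A_K}(S,A_K)$. Put $D_K=D\otimes_kK$. We have $D\otimes_AS=D_K/D_K(t-u)$, whence $S^\vee\otimes_AD=D_K/(t-u)D_K\cong D$, with $t$ acting by left multiplication by $u$. So $S^\vee$ is the smallest nonzero $(K,A)$-subbimodule of $D$, and $S^\vee\subseteq Re^{-1}A$. As $S$ is flat over $A$,
$$
S^\vee\otimes_AS\cong S^\vee S\subseteq Re^{-1}S .
$$
Over $F=\Fract(K\otimes_kK)$, the left side becomes the $\Ext^1$ between the two scalar extensions of $S$. By Lemma \ref{leuler} its dimension is at least $\Vol(P(S))$. Together with \eqref{rank}, this gives $[u]^2\le0$.
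\end{proof}

\section{The lattice of classes}

We next show that $\ZZ$ does not depend on the chart, and compare it with the Picard groups of rational surfaces.

\subsection{Mutations}
Let $y'=(x-c)y$, with torus $A'$. Let $\pp^\pm$ be the orbits of the points $x=c$ on $\partial_{(0,\pm1)}$. For a class of height $w$, with multiplicities $m_i^\pm$ at $\pp^\pm$, define a class in the chart $(x,y')$ by
\begin{equation}\label{rule}
(m_1^+,m_2^+,\dots)\mapsto(m_2^+,m_3^+,\dots),\qquad(m_1^-,m_2^-,\dots)\mapsto(w-m_1^+,m_1^-,\dots),
\end{equation}
keeping the other multiplicities and all $d_\nu$, $\nu\in\VV$. The vector of $\nu$ changes from $n$ to $(n_1,n_2+\max(n_1,0))$. Suppose that the polygon lies between the heights $0$ and $w$. Then its left boundary is unchanged, and its right boundary at height $\eta$ moves by $w-m_1^+-\eta$. Under an inverse mutation it moves by $\eta-m_1^-$.

\begin{lemma}\label{lmut}
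Let $T$ be a simple $A_F$-module without $F[x]$-torsion, and let $T'$ be a simple $A'_F$-submodule of $V:=F(x)\otimes_{F[x]}T$. Then \eqref{rule} takes $[T]$ to $[T']$. It also takes the class of any $u\in D\setminus k$ to its class in the new chart.
\end{lemma}

\begin{proof}
The module $V$ is simple over $F(x)[y^{\pm1}]$, so $V=F(x)T'$. By additivity, $\dim_{F(x)}V=w$.

If $n_1<0$, then $A_F$ and $A'_F$ have the same completion at $n$, and it contains $F((x))$. So $\widehat T=\widehat{T'}$. There is a unit $\Psi\in k[[x]]$ with $\Psi(x)/\Psi(q^{-1}x)=1-x/c$, and it conjugates $(x,-cy)$ to $(x,y')$. Thus $T$ and $T'$ have the same invariants at $n$. For $n_1>0$, use a series in $x^{-1}$.

For $n=(0,\pm1)$, choose an $F[x^{\pm1}]$-lattice $M\subset T$ in $V$. Let $\OO$ be the local ring of $F[x^{\pm1}]$ at a closed point. The lattices $\OO y^jM$ take a constant value $M_+$ for $j\gg0$ and a constant value $M_-$ for $j\ll0$, both independent of $M$. The set of $a\in T$ with $y^ja\in M_++M_-$ for all $j$ is a nonzero submodule. Hence $\OO T=M_++M_-$, and the primary components of the two completions at this point are $(M_++M_-)/M_-$ and $(M_++M_-)/M_+$.

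Let $e_1,\dots,e_w\in\Z$ describe the position of $M_+$ relative to $M_-$. The Jordan blocks of the first component are then given by the positive $e_i$, and those of the second by the negative $e_i$. At $x=c$, passing to $y'$ replaces $M_+$ by $(x-c)M_+$ and keeps $M_-$. So each $e_i$ drops by one, which is \eqref{rule}. Outside the orbit of $c$ nothing changes.

If $S_u$ has no $K[x]$-torsion, this applies because $S'_u\subseteq k(x)S_u$. Otherwise $x$ has no eigenvalue in $k$ on $S_u$, so $k(x)S_u=S_u=S_u'$. In that case $w=0$, all multiplicities vanish, and the class is unchanged.
\end{proof}

\subsection{Descent}\label{sdescent}
Call a class \emph{positive} if it is admissible after every sequence of monomial changes and mutations. By Lemma \ref{lmut}, all classes $[u]$ are positive.

\begin{lemma}\label{ldescent}
Let $H$ be positive, with $H^2\le0$ and $d_\nu>0$ for at least two $\nu$. Then monomial changes and mutations lead to a chart in which $H$ is a multiple of $[x]$.
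\end{lemma}

\begin{proof}
Let $[0,b]\times[0,w]$ be the smallest box containing the polygon $P$ of $H$. Choose the chart so that $b+w$ is minimal, and then so that $\Vol(P)$ is minimal. If $P$ is a segment, make it horizontal. Positivity and \eqref{rule} then force all multiplicities to vanish, as desired. Suppose instead that $P$ is two-dimensional.

Let $m_n$ be the largest multiplicity on $\partial_n$. The \emph{defect} of a corner of the box is its $\ell^1$-distance from $P$. Let $\mu_T$ be the largest of $m_{(0,1)}$ and the defects of the two top corners. Define $\mu_B,\mu_L,\mu_R$ likewise for the other sides.

We claim that $\mu_T+\mu_B\le w$. If both numbers are defects of corners on one vertical side, this holds because $P$ touches that side. In the other cases we can keep $w$ and replace $b$ by at most $b+w-\mu_T-\mu_B$:
\begin{itemize}
\item for two opposite corners, by a shear;
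\item for a multiplicity and a corner, by a mutation or an inverse mutation, followed by a shear if the corner is on the left;
\item for two multiplicities, by a mutation and then an inverse mutation, each at the largest multiplicity on its side.
\end{itemize}
The claim follows by minimality. Similarly $\mu_L+\mu_R\le b$. Choose a point $o\in[\mu_L,b-\mu_R]\times[\mu_B,w-\mu_T]$, and set $h_n:=\max_{\la\in P}\langle n,\la-o\rangle$.

We have $h_n\ge m_n$ for the edges along the sides of the box. Consider an oblique edge, say on the line $i\la_1+j\la_2=e$ with $n=-(i,j)$ and $i,j\ge1$. If the lower left corner has defect $c$, then $e\le\max(i,j)c$. Hence
$$
h_n\ge(i+j)c-e\ge c\ge e/ij\ge\ell_n ,
$$
so $h_n\ge m_n$ and $h_n>0$. On the other hand,
$$
\sum\ell_nh_n=\Vol(P)\le\sum m_{\pp,i}^2\le\sum(\ell_n-d_n)m_n .
$$
Therefore $h_n=m_n$ and $d_nh_n=0$ for every edge.

So $o$ lies on two edges, neither of them oblique, and is a corner of the box. The two adjacent corners have defect zero by the choice of $o$. Thus, for any third edge, $m_n=h_n$ is the full width of $P$ in the direction $n$. Mutation along that edge replaces $P$ by a proper subpolygon, a contradiction.
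\end{proof}

A class is \emph{toric} if, in some chart, it is admissible and all its multiplicities vanish.

\begin{proposition}\label{pcharts}
Let $(x,y)$ and $(u,v)$ be charts.
\begin{enumerate}
\item[(a)] If $[u]$ is a multiple of $[x]$, then $(u,v)$ is conjugate to $(\al x^\epsilon,f(x)y^\epsilon)$ for some $\al\in k^*$, $f\in k(x)^*$, $\epsilon=\pm1$.
\item[(b)] The two charts are joined by elementary changes.
\item[(c)] The resulting identification of their lattices is independent of all choices. The toric classes are positive and span $\ZZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The module $S_u$ has height zero, so it is $K[x]$-torsion. By Proposition \ref{pkey}, $xd=dx_1$ for some $d\ne0$ and $x_1\in K$. Expand $d^{-1}yd=\sum f_jv^j$ in $K((v))$. If $f_j\neq0$, then $x_1(u)=qx_1(q^{-j}u)$. This forces $x_1\in k^*u^i$ with $ij=1$, and (a) follows.

(b) Combine Proposition \ref{pkey}, Lemma \ref{ldescent} and (a).

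(c) Let $a,b\in A$ be general elements with the same Newton polygon, not a point, and let $u=a^{-1}b$. The module $A_K/A_K(at-b)$ has rank one over $A$, so its composition factors other than $S_u$ are $A$-torsion. Such a factor is a quotient of a module extended from $A$, and so its eigenvalues lie in $k$. But $at-b$ has no edge roots in $k$. By Lemma \ref{leuler} there are no such factors. Hence every nonzero toric class has the form $[u]$.

By \eqref{rule}, a toric class of height one in a mutated chart differs by $E_{\pp,1}$ from a class without multiplicities. Further mutations give all $E_{\pp,i}$. So the toric classes span $\ZZ$, and the identification is determined by $[u]\mapsto[u]$.
\end{proof}

Thus $\Aut(D)$ acts on $\ZZ$ by $g[u]=[g(u)]$. Its action on $\VV$ extends to orientation preserving, piecewise linear homeomorphisms of $\mathbb R^2$.

\subsection{Models and periods}
A \emph{model} consists of a chart, a smooth complete fan $\Sigma$, and an effective divisor $r\in\Z[\mathcal P]$ supported over the rays of $\Sigma$. Take the complex toric surface of $\Sigma$, and blow up $\sum_{\pp\subset\partial_\nu}r(\pp)$ very general points on its $\nu$-th boundary curve. The result is a surface $Y$ with an anticanonical cycle $\Theta=\sum\Theta_\nu$, and no curve on $Y$ is disjoint from $\Theta$. The equations $d_\nu=H\cdot\Theta_\nu$ and $m_{\pp,i}=H\cdot E_{\pp,i}$, $i\le r(\pp)$, embed $\Pic Y$ isometrically in $\ZZ$. Enlarging the model corresponds to pullback.

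For large models, \eqref{rule} describes an elementary transformation of the ruling of $Y$, that is, another presentation of the same surface. It replaces $r$ by $r-\pp^++\pp^-$. Hence the quadratic form and the set of \emph{nef} classes do not depend on the chart.

We use the following fact \cite[Proposition 1.3]{GHK}. A rational surface with a nodal anticanonical cycle becomes, after blowups of nodes, a blowup of a toric surface at smooth boundary points. By a \emph{ruling} we mean a nef class $B$ with $B^2=0$ such that $d_\nu=1$ for two $\nu$ and $d_\nu=0$ for the others. Every such surface thus carries a ruling after blowups of nodes. By Lemma \ref{ldescent}, a positive ruling equals $[x]$ in some chart.

Given a chart, define a homomorphism $\pi:\Z[\partial]\to k^*$ by $\pi(c)=-q^{-1/2}z_\nu(c)$ for $c\in\partial_\nu$. Let $\widetilde J$ be the quotient of $\Z[\partial]$ by the divisors that have degree zero on each $\partial_\nu$ and satisfy $\pi=1$. This group is independent of the chart, and we write it multiplicatively. It is an extension of $\Z[\VV]$ by $k^*$, and $\Aut(D)$ acts on it fixing $k^*$. Set $J:=\widetilde J/q^\Z$, with quotient map $\cl:\Z[\partial]\to J$.

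For a model, choose representatives $c_{\pp,i}\in\pp$ for $i\le r(\pp)$. They define a \emph{standard pair} $(s,\varphi)$ as follows.
\begin{itemize}
\item The family $s=(s_\nu)_{\nu\in\VV}$ consists of the elements $s_\nu=f_\nu(z_\nu)X^\la$ of degree one in $\gr_\nu D$, where $f_\nu$ has the divisor $\sum c_{\pp,i}$ on $\partial_\nu$. They are taken modulo $k^*z_\nu^\Z$.
\item The homomorphism $\varphi:\Pic Y\to\widetilde J$ sends $H$ to the element with degrees $d_\nu$ and with $\pi=\prod\pi(c_{\pp,i})^{-m_{\pp,i}}$.
\end{itemize}
Reducing $\varphi$ modulo $q^\Z$ gives the \emph{period map} $\phi:\ZZ\to J$. Let $q_*$ denote translation of divisors by $q$. Call two pairs \emph{equivalent} if, for some $\delta\in\Z[\partial]$ and $\beta\in\Pic Y$,
\begin{equation}\label{equiv}
\dv(s's^{-1})=(q_*-1)\delta,\qquad\varphi'(H)=q^{H\cdot\beta}\varphi(H),\qquad\cl(\delta)\phi(\beta)=1 .
\end{equation}

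\begin{lemma}\label{lperiod}
The map $\phi$ is independent of the chart, and hence is $\Aut(D)$-equivariant. A change of representatives, or an elementary change of a sufficiently large model, replaces a standard pair by an equivalent one.
\end{lemma}

\begin{proof}
Replacing $c_{\pp,i}$ by $qc_{\pp,i}$ gives \eqref{equiv} with $\delta=c_{\pp,i}$ and $\beta=-E_{\pp,i}$. A monomial change preserves the pair; for rescalings this uses $\sum\ell_nn=0$.

After rescaling, a mutation has the form $y'=(1+q^{-1/2}x)y=y+X^{(1,1)}$. It then preserves the leading form of every $z_\nu$, and so it preserves $\pi$. Represent $\pp^\pm$ by the points $z_\nu=-q^{1/2}$, where $\pi=1$. Then $\varphi$ is unchanged. So is $s$, by the formula for $y'$ and the identity $y^{-1}=(1+q^{1/2}x)y'^{-1}$.

For conjugations it suffices to treat $\Ad(a)$ with $a\in A$, when $\Sigma$ refines the normal fan of $P=\Newt(a)$. Write the leading form of $a$ at $\nu$ as $e_\nu(z_\nu)X^\la$, of degree $h_\nu$. Then $\Ad(a)$ translates $\partial_\nu$ by $q^{h_\nu}$. It sends $\dv f_\nu$ to $q_*^{h_\nu}\dv f_\nu+(1-q_*)\dv e_\nu$. So the first two conditions in \eqref{equiv} hold, with
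$$
\beta=\sum h_\nu\Theta_\nu,\qquad\cl(\delta)=\cl\Bigl(\sum h_\nu\dv f_\nu-\sum\dv e_\nu\Bigr).
$$
The class $\beta$ has polygon $P$ and multiplicities $h_\nu$ on $\partial_\nu$. When the roots of all $e_\nu$ are multiplied, the vertex coefficients of $a$ cancel, leaving $\pi(\sum\dv e_\nu)=q^{(\Vol(P)-\sum\ell_\nu)/2}$. This lies in $q^\Z$ by Pick's formula, which is the third condition. In all cases $\phi$ is unchanged.
\end{proof}

\subsection{Nodal classes}
A class is \emph{nodal} if it equals $E_{\pp,i}-E_{\pp,i+1}$ in some chart. A class with all $d_\nu\ge0$ is positive exactly when it pairs nonnegatively with all nodal classes. Let $W$ be the group generated by the reflections $\om_\al(H)=H+(H\cdot\al)\al$ in the nodal classes. Each of them interchanges two very general points of a model. So $W$ preserves the $d_\nu$, the period map, nef classes, and classes of $(-1)$-curves not contained in $\Theta$.

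\begin{lemma}\label{lnodal}
Let $G\subset\Aut(D)$ be a finite group.
\begin{enumerate}
\item[(a)] If $B$ is nef and $G$-invariant, then $\om B$ is positive for some $\om\in W$ commuting with $G$.
\item[(b)] If $\al$ is $W$-conjugate to a nodal class, then $\sum_{g\in G}g\al\ne0$.
\item[(c)] Let $E,E'$ be disjoint $(-1)$-curves, not in the boundary, on a smooth contraction of a model. If $\phi(E-E')=1$, then $E-E'$ is $W$-conjugate to a nodal class.
\end{enumerate}
\end{lemma}

\begin{proof}
The simple $A$-modules with $k[x]$-torsion are the modules $A/A(x-c)$, of class $[x]-E_{\pp^+,1}-E_{\pp^-,1}$. Mutation at $c$ takes this class to $E_{\pp^-,1}-E_{\pp^-,2}$, and it takes $E_{\pp^+,1}-E_{\pp^+,2}$ to the class of $A'/A'(x-c)$. With Lemma \ref{lmut}, this shows that in any chart a nodal class is either some $E_{\pp,i}-E_{\pp,i+1}$ or the class of a simple $A$-module. Classes of modules are admissible, so distinct nodal classes pair nonnegatively.

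(a) Fix a model $Y$ containing $B$. We claim that a nodal class $\al$ with $B\cdot\al<0$ lies in $\Pic Y$. This is clear for $\al=E_{\pp,i}-E_{\pp,i+1}$. Otherwise $\al$ is admissible with all $d_\nu=0$. Suppose it has nonzero multiplicities $m$ outside the model. Deleting them and keeping the polygon gives a class $\al'$ on a blowup of $Y$ at nodes. It has $\chi(\al')=\sum m(m+1)/2>0$, and $h^2(\al')=0$ because its polygon is convex. So $\al'$ is effective, contradicting $B\cdot\al'=B\cdot\al<0$.

Choose finitely many toric classes whose span contains $\Pic Y$, and let $H$ be the sum of their $G$-orbits. Then $H$ is nef and invariant, $H^2>0$, and $H\cdot\al>0$ for every nodal $\al\in\Pic Y$. Suppose that $B\cdot\al<0$. The orbit $G\al$ is orthogonal to $H+tB$ for some $t>0$, so it spans a negative definite lattice. Its members pair nonnegatively with each other and positively with $H$. They therefore form a base of a finite root system. The longest element of its Weyl group commutes with $G$, keeps $B$ in $\Pic Y$, and lowers the nonnegative integer $H\cdot B$. Iterating proves (a).

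(b) The nodal classes have a generalized Cartan matrix. So $\al$ or $-\al$ is a nonnegative combination of them, and pairs nonnegatively with every positive class. Choose a toric $H$ with $H\cdot\al\ne0$. Then $H\cdot\sum g\al\neq0$.

(c) Contracting $E$ and $E'$, we find a ruling orthogonal to both. By (a) for the trivial group, some $\om\in W$ takes it to the class $[x]$ of a chart. The pullbacks of $E,E'$ to any model are irreducible, since no curve is disjoint from $\Theta$. So $\om E$ and $\om E'$ are components of fibers of $x$. Each has the form $E_{\pp,i}$, or $[x]-E_{\pp,i}$ with $\pp\subset\partial_{(0,\pm1)}$. As its period is trivial, $\pm\om(E-E')$ is either $E_{\pp,i}-E_{\pp,j}$ or $[x]-E_{\pp^+,i}-E_{\pp^-,j}$, with $\pp^\pm$ as in \eqref{rule}. Both are $W$-conjugate to nodal classes.
\end{proof}

\section{Finite groups of automorphisms}

In this section we state the two main theorems, deduce the second from the first, and then prove the first.

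\subsection{Main theorems}
For a prime $p$, let $\zeta_p$ be a primitive $p$-th root of unity. Consider the automorphisms
\begin{align*}
\delta_p&:(x,y)\mapsto(\zeta_px,\,y),&\rho_2&:(x,y)\mapsto(x^{-1},\,y^{-1}),\\
\rho_3&:(x,y)\mapsto(y,\,q^{1/2}y^{-1}x^{-1}),&\rho_5&:(x,y)\mapsto(y,\,(1+q^{-1/2}y)x^{-1}).
\end{align*}
The subscripts are their orders. The \emph{pentagon map} $\rho_5$ permutes the five quantum cluster variables of type $A_2$.

\begin{theorem}\label{tprime}
Every subgroup of prime order $p$ of $\Aut(D_q)$ is conjugate to $\langle\delta_p\rangle$, or else $p\in\{2,3,5\}$ and it is conjugate to $\langle\rho_p\rangle$.
\end{theorem}

The proof is given in \S\ref{sproof}. The two types are not conjugate, since $\delta_p$ acts trivially on $\VV$ and $\rho_p$ does not. For $G\subset\Aut(D_q)$, let $G_0$ be the kernel of the action of $G$ on $\VV$.

\begin{theorem}\label{tfixed}
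For every finite subgroup $G$ of $\Aut(D_q)$, there is a $k$-algebra isomorphism $D_q^G\cong D_{q^e}$, where $e=|G_0|$.
\end{theorem}

\begin{lemma}\label{lsolv}
Let $G$ be finite. Then $G/G_0$ is cyclic and acts freely on $\VV$. The group $G_0$ is abelian and acts faithfully on $\partial$.
\end{lemma}

\begin{proof}
The first statement holds for every finite group of orientation preserving homeomorphisms of a circle. Choose an open cone of vectors $n$ on which $g(x)$ and $g(y)$ have monomial leading forms for all $g\in G_0$. As $g$ preserves all degrees, these forms are $\al_gx$ and $\beta_gy$. If $\al_g=\beta_g=1$, then $g$ is unipotent for $\deg_n$ and has finite order, so $g=1$. Thus $G_0$ embeds in $(k^*)^2$. The cone contains a basis of $\Z^2$, so $(\al_g,\beta_g)$ is determined by the action on $\partial$.
\end{proof}

\subsection{Fixed rings}
The fixed ring of $\delta_p$ is generated by $x^p$ and $y$, and so it is $D_{q^p}$. The fixed rings of $\rho_2$ and $\rho_3$ are isomorphic to $D_q$, by \cite[\S13.6]{SV} and \cite[Theorem 0.3]{Fr} respectively. One case remains.

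\begin{proposition}\label{pfive}
The fixed ring of $G=\langle\rho_5\rangle$ is isomorphic to $D_q$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the algebra generated by the elements $x_i=\rho_5^i(x)$, $i\in\Z/5$. They satisfy
$$
x_ix_{i+1}=qx_{i+1}x_i,\qquad x_{i\pm1}x_{i\mp1}=1+q^{\mp1/2}x_i .
$$
The algebra $\Lambda$ is an Ore domain with $\Fract\Lambda=D$, so $D^G=\Fract\Lambda^G$ by \cite{Fa}. Put $\zeta=\zeta_5$, and say that $a$ has \emph{weight} $j$ if $\rho_5(a)=\zeta^{-j}a$. Then $\xi_j:=\sum_i\zeta^{ij}x_i$ has weight $j$. Set
$$
u:=\xi_2^{-1}\xi_1\xi_2^{-1}\xi_3\in D^G,\qquad K:=k(u),\qquad M(t):=\begin{pmatrix}\xi_2t&\xi_1\\ \xi_3&\xi_2\end{pmatrix}.
$$

\emph{Step 1: $\Lambda^G$ consists of $K\otimes K$-torsion elements.} Let $I_0=\{0,1\}$, $I_1=\{2,3\}$, and $F=k(t_1,t_2)$. Let $\HH_{ab}$ be the space of $I_a\times I_b$ matrices over $\Lambda_F$ whose $(i,j)$ entry has weight $i-j$. We claim that
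\begin{equation}\label{surj}
\HH_{10}=M(t_1)\HH_{00}+\HH_{11}M(t_2).
\end{equation}
Filter $\Lambda$ by word length. Then $\gr\Lambda$ is a quotient of the algebra $\Gamma$ with relations $x_ix_{i+1}=qx_{i+1}x_i$ and $x_ix_{i\pm2}=0$, which consists of five quantum planes glued along their axes. It suffices to prove \eqref{surj} over $\Gamma$.

On the $i$-th plane put $z=x_{i+1}x_i^{-1}$, so that $\xi_j=\zeta^{ij}(1+\zeta^jz)x_i$. The determinant of $M(t)x_i^{-1}$ is proportional to
$$
t(1+\zeta^2z)^2-(1+\zeta z)(1+\zeta^3z).
$$
Its roots are nonconstant, and $M(t)$ is invertible on the two punctured axes. Suppose that $M(t_1)U=U'M(t_2)$, with $U,U'$ of degree $n$. The poles in $z$ of $Z=M(t_1)^{-1}U'=UM(t_2)^{-1}$ would be nonconstant and algebraic over both $k(t_1)$ and $k(t_2)$. So there are none, and $Z$ is an element of degree $n-1$ of $\HH_{01}$.

Each weight space of $\Gamma_n$ has dimension $n$ for $n\ge1$, and $\Gamma_0=k$. For $n\ge1$, the right side of \eqref{surj} thus has dimension at least $8n-4(n-1)=4(n+1)$ in degree $n+1$. In degree $1$ it has dimension $4$. These are the dimensions of the left side, which vanishes in degree $0$. This proves \eqref{surj}.

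Let $t_1$ and $t_2$ act on $D$ by left and right multiplication by $u$. The row $e'=(\xi_2^{-1},-\xi_2^{-1}\xi_1\xi_2^{-1})$ and the column $e=(1,-\xi_2^{-1}\xi_3)^T$ satisfy $e'M(t_1)=0$ and $M(t_2)e=0$. By \eqref{surj}, $e'Ze$ is torsion for every $Z\in\HH_{10}$ with entries in $\Lambda$. For $a\in\Lambda^G$, take $Z$ with upper left entry $\xi_2a$ and the other entries zero. Then $e'Ze=a$.

\emph{Step 2: an embedding.} Complete $D$ at $\deg_{(1,1)}$ to $\kappa((x^{-1};\sigma))$, where $\kappa=k(z)$, $z=yx^{-1}$, and $\sigma(z)=qz$. The leading form $\bar u\in\kappa$ has degree two, and $\bar u(0)=\bar u(\infty)=1$. So $k(\bar u)$ is the fixed field of an involution $\iota(z)=c/z$. Since $\sigma^j(\bar u)\ne\bar u$ for $j\ne0$, we can conjugate $u$ to $\bar u$ term by term, as in \cite{AC}. Assume this done, so that $K=\kappa^\iota$.

The elements $\sigma^j(u)$ are distinct, so a $K\otimes K$-torsion series has finitely many terms. By Step 1, $D^G$ is generated by $\RR:=D^G\cap\kappa[x^{\pm1};\sigma]$. It therefore lies in $D':=\kappa(x;\sigma)\cong D_q$.

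For $j\ne0$ the $K$-bimodule $\kappa x^j$ is simple, and it is isomorphic to $\kappa x^i$ only for $i=\pm j$. Hence $\RR=\bigoplus_{j\ge0}\RR_j$ with $\RR_j\subseteq\kappa x^j+\kappa x^{-j}$. Also $\RR_1\ne0$, because $\xi_0$ has degree one. If $\kappa\subseteq\RR$, then $D^G=D'$ and we are done.

Otherwise $\RR_0=K$, and no $\RR_j$ contains $\kappa x^{j}$ or $\kappa x^{-j}$. So each $\RR_j$ is zero or simple, and
$$
\RR_1=\{fx+\iota(f)hx^{-1}\mid f\in\kappa\}
$$
for some $h\in\kappa^*$. The constant terms of products of two such elements are $f\sigma(h)+\iota(f)h$, with $f\in\kappa$ arbitrary. They lie in $K$, which forces $\sigma(h)=\iota(h)$. So $\iota$ extends to an involution $\rho$ of $D'$ with $\rho(x)=hx^{-1}$.

The involution $\rho$ fixes $\RR_1$. For $j>0$, the $\rho$-invariants in $\kappa x^j+\kappa x^{-j}$ form a simple bimodule, and the $j$-th power of $\RR_1$ has a nonzero component there. Hence $\RR=\kappa[x^{\pm1};\sigma]^\rho$ and $D^G=D'^\rho$. As $\rho$ moves a valuation, it is conjugate to $\rho_2$ by Theorem \ref{tprime}. So $D^G\cong D_q$.
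\end{proof}

\begin{proof}[Proof of Theorem \ref{tfixed}]
Theorem \ref{tprime} and the above computations settle the groups of prime order. By Lemma \ref{lsolv}, a nontrivial $G$ has a normal subgroup $N$ of prime index. By induction, $D^N\cong D_{q'}$ with $q'=q^{|N_0|}$. Nontrivial automorphisms of finite order are outer, because the center $k$ is algebraically closed. So $G/N$ acts faithfully on $D^N$ by Galois theory. It remains to check that $|(G/N)_0|=|G_0|/|N_0|$.

Let $\nu,\nu'\in\VV$ lie in different $N$-orbits. By the approximation theorem, some element is close to $0$ on $N\nu$ and close to $1$ on $N\nu'$. Its average over $N$ shows that $\nu$ and $\nu'$ have inequivalent restrictions to $D^N$. The stabilizer in $G/N$ of the restriction of $\nu$ is therefore $G_0N/N$. By Lemma \ref{lsolv}, it equals $(G/N)_0$.
\end{proof}

\subsection{Proof of Theorem \ref{tprime}}\label{sproof}
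Let $G=\langle g\rangle$ have prime order $p$. The proof takes five steps, Lemmas \ref{l1}--\ref{l5}.

\begin{lemma}\label{l1}
There is a model $Y$, with an arbitrarily fine $G$-invariant fan, which is carried to its translate under $g$ by elementary changes. In particular, $G$ acts on $\Pic Y$, preserving the form and the nef cone and permuting the $\Theta_\nu$.
\end{lemma}

\begin{proof}
Join $(x,y)$ to $(gx,gy)$ by elementary changes. On large models they replace $r$ by $r+r_1$, for a fixed $r_1\in\Z[\mathcal P]$. In a given chart, $r$ is determined by the sublattice $\Pic Y$. So repeating the process $p$ times gives $\sum g^ir_1=0$. Since $\Z[\mathcal P]$ is a permutation module, $r_1=gr-r$ for some $r$. We make $r$ large by adding an invariant divisor. For the fan, take the minimal smooth refinement of the union of the translates of a fine fan.
\end{proof}

The equivariant minimal model program \cite[Example 2.18]{KM} contracts orbits of disjoint $(-1)$-curves. It ends with a del Pezzo surface of invariant Picard rank one, or a conic bundle of invariant rank two. Its proof uses only the action on $\Pic Y$ and on the cone of curves, so it applies here. The image of $\Theta$ is a nodal anticanonical cycle $\Theta'$ on the resulting surface $Y'$. Among all outcomes, for all invariant refinements of the fan, choose $Y'$ with the degree $\Theta'^2$ maximal.

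Let $Q\subset\Pic Y'$ be the kernel of $\sum g^i$. One of the following holds.
\begin{enumerate}
\item[(A)] $Y'$ is $\PP^2$ or a Hirzebruch surface, and $Q=0$.
\item[(B)] $p=2$, and $g$ interchanges the two fibrations of $Y'=\PP^1\times\PP^1$.
\item[(C)] $p=2$, and $Y'$ is a conic bundle with $l>0$ singular fibers, in each of which $g$ interchanges the two components.
\item[(D)] $Y'$ is a del Pezzo surface with $Q=\Theta'^\perp$, of degree $1$ or of degree $p\in\{2,3,5\}$.
\end{enumerate}
In (D), the sum of the orbit of a line is a multiple of the primitive class $\Theta'$. So the degree divides $p$. Degree $7$ is excluded because $p-1$ divides the rank of $Q$. In (C), any section $C$ satisfies $(gC-C)^2=-l$. So $l$ is even, and $Q$ is the root lattice $\mathsf D_l$.

Let $Q_0\subseteq Q$ be the sublattice orthogonal to all components of $\Theta'$. Since $g$ acts trivially on $k^*/q^\Z\subset J$, the period map induces a homomorphism
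\begin{equation}\label{bar}
\bar\phi:Q_0/(g-1)Q_0\longrightarrow(k^*/q^\Z)[p]\cong(\Z/p)^2 .
\end{equation}
By Lemma \ref{lnodal}(b) and (c),
\begin{equation}\label{noroot}
\bar\phi(E-E')\ne1\quad\text{for all disjoint $(-1)$-curves $E,E'$ with $E-E'\in Q_0$.}
\end{equation}
This excludes degree $2$ in (D). Indeed, contract a line, chosen in $\Theta'$ if $\Theta'$ is reducible. The resulting cubic surface has an irreducible boundary and six disjoint lines, while the target of \eqref{bar} has four elements.

We record some facts for degree $3$. Here $Q=\mathsf E_6$, each root is a difference of disjoint lines, and $Q/(g-1)Q$ has order $27$. All squares in $(g-1)Q$ are divisible by $6$. So distinct congruent roots form an angle of $120^\circ$, and a coset contains at most three roots. For a line $C$, the class $\gamma=gC-C$ has square $-4$, and $\gamma\cdot(g-1)\al=3C\cdot\al$ for $\al\in Q$. The squares in its coset are thus congruent to $-4$ modulo $6$. Since there are $72$ roots,
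\begin{equation}\label{E6}
\text{exactly three cosets contain no root, those of $0$, $\gamma$ and $-\gamma$.}
\end{equation}

\begin{lemma}\label{l2}
If $G$ acts trivially on $\VV$, then there is an invariant ruling.
\end{lemma}

\begin{proof}
In case (A), all classes on blowups of $Y'$ at nodes are invariant, and one of them is a ruling. We exclude the other cases.

In case (B), blow up a node and contract the two fibers through it. In degree $5$, blow up a node and contract the five conics through it. Both operations give $\PP^2$. In case (C) with $l=2$, take a section $C$ with $C^2<0$. The equation $(gC-C)^2=-2$ shows that $C$ and $gC$ are disjoint $(-1)$-curves, and we can contract them. All three cases contradict the maximality of the degree.

Now $Q_0=Q$, and $g$ translates $\partial_\nu$ by a $p$-th root of unity $\tau_\nu$. By equivariance,
\begin{equation}\label{tau}
\phi(gC-C)=\prod_\nu\tau_\nu^{d_\nu(C)},\qquad\forall C\in\ZZ .
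\end{equation}
Apply this to the invariant exceptional class of the blowup of a node. It shows that $\tau_\nu$ for the new component is the product of the values on the two branches. By Lemma \ref{lsolv}, it follows that $\tau_\nu\ne1$ for some component of $\Theta'$.

In case (D) the cycle $\Theta'$ is irreducible. So $\gamma=gC-C$ has $\phi(\gamma)\ne1$ for every line $C$. In degree $1$ this is impossible, because $\gamma=(g-1)(C-\Theta')\in(g-1)Q$. In degree $3$ the kernel of \eqref{bar} is nonzero. By \eqref{noroot} and \eqref{E6} it contains $\gamma$, again a contradiction.

In case (C), applying \eqref{noroot} to components of distinct fibers gives $l\le4$, so $l=4$. If the fiber class is a ruling, we are done. Otherwise $\Theta'$ consists of a bisection and at most one fiber. By \eqref{tau}, $\phi(gC-C)\ne1$ for some $C$ which is a component of a singular fiber or a section. In both cases $(gC-C)^2=-4$. Of the sixteen elements of $\mathsf D_4/2\mathsf D_4$, twelve are represented by roots, and the other four contain all vectors of square $-4$. The kernel of \eqref{bar} has at least four elements and contains no root. So it contains $gC-C$, a contradiction.
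\end{proof}

\begin{lemma}\label{l3}
If $G$ acts freely on $\VV$, then case {\rm(D)} does not occur in degree $3$.
\end{lemma}

\begin{proof}
Suppose it does. Then $\Theta'$ is a triangle of lines and $Q_0=\mathsf D_4$. The group $H^1(G,Q_0)=Q_0/(g-1)Q_0$ has order $9$, and the $24$ roots represent all its nonzero elements. By \eqref{noroot}, the map \eqref{bar} is bijective.

As $\Z[\VV]$ is a free $\Z[G]$-module, the target of \eqref{bar} is $H^1(G,J)$. The lattice $\Pic Y$ is the sum of $\Pic Y'$ and a permutation module. So $H^1(G,\Pic Y)=Q/(g-1)\Pic Y'$, which has order at most $9$ by \eqref{E6}. The bijection \eqref{bar} factors through this group. Therefore $\phi$ embeds $H^1(G,\Pic Y)$ in $H^1(G,J)$.

Let $(s,\varphi)$ be a standard pair for $Y$. By Lemmas \ref{lperiod} and \ref{l1}, it is equivalent to $(gs,g\varphi g^{-1})$. Let $\delta$ and $\beta$ be as in \eqref{equiv}. Since $g^3=1$, both are killed by $1+g+g^2$. The module $\Z[\partial]$ is a permutation module, so $\delta$ is a coboundary. Hence so is $\phi(\beta)=\cl(\delta)^{-1}$, and therefore $\beta=(g-1)\beta_0$ for some $\beta_0\in\Pic Y$.

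The lift $H\mapsto q^{-H\cdot\beta_0}\varphi(H)$ of $\phi$ is then equivariant. It maps $Q_0$ into the cube roots of unity in $k^*$. This contradicts the surjectivity of \eqref{bar}.
\end{proof}

The \emph{ends} of a ruling are the two $\nu$ with $d_\nu=1$.

\begin{lemma}\label{l4}
For a suitable generator $g$ and chart $(x,y)$, one of the following holds.
\begin{enumerate}
\item[(i)] $g[x]=[x]$.
\item[(ii)] $p\in\{3,5\}$, $g[x]=[y]$, and $[x]\cdot g[y]=1$. The rulings $[x]$ and $g[y]$ have no common end if $p=3$, and exactly one if $p=5$.
\end{enumerate}
\end{lemma}

\begin{proof}
An invariant ruling gives (i), by Lemmas \ref{lnodal}(a) and \ref{ldescent}. So we may assume that $G$ acts freely on $\VV$. Then $p$ divides the degree of $Y'$. If $Y'$ has an invariant fiber class, its boundary degrees add up to $2$, so it is a ruling. In case (B), $\Theta'$ consists of two curves of bidegree $(1,1)$, and their pencil is an invariant ruling.

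Two cases remain. For $p=3$, we have $Y'=\PP^2$ with a triangle, and we let $B$ be the pencil of lines through a node. For $p=5$, the surface $Y'$ has degree $5$ and $\Theta'$ is a pentagon of lines. We let $B$ be the sum of two adjacent sides, and let $g$ rotate the pentagon by one step. In both cases the rulings $B_i=g^iB$ have pairwise products $1$. The rulings $B_0,B_1$ have no common end, and the ends of $B_0,B_2$ are as in (ii).

By Lemma \ref{lnodal}(a), we may assume that $\sum B_i$ is positive. Suppose that $B\cdot\al<0$ for a nodal class $\al$. Then $\om_\al B\cdot\sum B_i\le p-1$. So the ruling $\om_\al B$ is orthogonal to some $B_i$, and equals it by the Hodge index theorem. Thus $\al$ is proportional to $B-B_i$, contrary to Lemma \ref{lnodal}(b). Hence all $B_i$ are positive.

Choose a chart with $[x]=B_0$. The polygon of $B_1$ has height one. By \eqref{rule}, mutations and inverse mutations remove its multiplicities at $(0,\pm1)$. It also has $d_{(0,\pm1)}=0$, so it becomes a segment. As $B_1^2=0$, all its multiplicities vanish, and $B_1=[y]$ after a shear.
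\end{proof}

\begin{lemma}\label{l5}
For a suitable generator and chart, $g=\Ad(d)g_0$, where $g_0$ is a power of $\delta_p$ or $g_0=\rho_p$.
\end{lemma}

\begin{proof}
In case (i), Proposition \ref{pcharts}(a) gives $g=\Ad(d)g_0$ with $g_0(x,y)=(\al x^\epsilon,f(x)y^\epsilon)$.

Let $\epsilon=1$. Absorb into $g_0$ the conjugation by the leading form of $d$ for $\deg_{(0,1)}$. Then $g$ and $g_0$ agree on the graded ring $k(x)[y^{\pm1}]$, so $g_0^p=1$. If $\al=1$, then $f$ is constant. Otherwise Hilbert's Theorem 90 lets us replace $y$ by an invariant element $h(x)y$. So $g_0$ is a rescaling, and it is a power of $\delta_p$ after a monomial change.

Let $\epsilon=-1$. Then $p=2$, and we rescale $x$ so that $\al=1$. We have $g_0^2=\Ad(e)$ with $e=(dg_0(d))^{-1}$, and this implies $g_0(e)=e$. As $e$ commutes with $x$, it lies in $k(x)$. Every function invariant under an involution of $k(x)$ is a norm, so $e=hg_0(h)$ with $h\in k(x)$. Replacing $g_0$ by $\Ad(h)^{-1}g_0$ gives $g_0^2=1$. This says that $f$ is invariant under $x\mapsto q^{-1}x^{-1}$. Replacing $y$ by $h(x)y$ multiplies $f$ by $h(qx)h(x^{-1})$, an arbitrary norm for that involution. So we can arrange that $g_0=\rho_2$.

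In case (ii), apply Proposition \ref{pcharts}(a) in the chart $(y,x^{-1})$. Modulo inner automorphisms, $g$ sends $(x,y)$ to $(\al y^\epsilon,f(y)x^{-\epsilon})$. If $\epsilon=-1$, pass to the generator $g^{-1}$ and the chart $(y,x^{-1})$. After rescaling $y$, we may thus take
$$
g_0(x,y)=(y,\,f(y)x^{-1}).
$$
Conjugating by $k(y)^*$, we may assume that $f=f_1/f_2$, where the polynomials $f_1,f_2$ are coprime and have no roots in a common $q^\Z$-orbit.

Consider the module $A_K/A_K(f_2t-f_1x^{-1})$. Its two nonvertical edges have length one and nonconstant eigenvalues. An $A$-torsion composition factor would therefore be $A_K/A_K(y-c)$, and the orbit of $c$ would contain roots of both $f_1$ and $f_2$. So there is no such factor, and the module has class $g[y]$. Its height is the degree of $f$, which is therefore $1$. Its ends in common with $[x]$ correspond to those of $f(0),f(\infty)$ that lie in $k^*$.

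For $p=3$, this gives $f\in k^*y^{\pm1}$. The action on $\VV$ has order $3$, so $f\in k^*y^{-1}$. Rescaling $x$ and $y$ by a common factor gives $g_0=\rho_3$.

For $p=5$, after passing to $(x^{-1},y^{-1})$ if necessary, $f=(a+by)^{\pm1}$ with $ab\ne0$. With the exponent $-1$, the action on $\VV$ is $n\mapsto(n_2,-\max(0,n_2)-n_1)$. Then $(1,0)$ has an orbit of length $7$, which is impossible. So $f=a+by$, and
\begin{align*}
g_0^3(x)&=ay^{-1}+abx^{-1}y^{-1}+qb^2x^{-1},\\
g_0^{-2}(x)&=qb^2y^{-1}+abx^{-1}y^{-1}+ax^{-1}.
\end{align*}
These elements are conjugate, because $g_0^5$ is inner. Comparing leading monomials in a general direction gives $a\in q^\Z b^2$. Composing with a power of $\Ad(y)$ makes $a=qb^2$. A common rescaling of $x$ and $y$ now gives $g_0=\rho_5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tprime}]
Write $g=\Ad(d)g_0$ as in Lemma \ref{l5}. Since $g^p=g_0^p=1$, the element $dg_0(d)\cdots g_0^{p-1}(d)$ is a scalar. So the $p$-th power of the linear operator $c\mapsto dg_0(c)$ on $D$ is a nonzero scalar, and the operator has an eigenvector $c$. Then $d\in k^*c\,g_0(c)^{-1}$, which means that $g=\Ad(c)\,g_0\Ad(c)^{-1}$. Finally, a change of chart amounts to a conjugation in $\Aut(D)$.
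\end{proof}

\end{document}
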